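\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amstext}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\newtheorem{observation}[theor]{Observation}
\numberwithin{equation}{section}

\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\newcommand{\acl}{\mathrm{acl}^{\mathrm{eq}}}
\newcommand{\dcl}{\mathrm{dcl}^{\mathrm{eq}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\es}{\emptyset}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\steq}{\equiv^{\mathrm{s}}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
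\newcommand{\mcX}{\mathcal{X}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\mbF}{\mathbf{F}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\mbT}{\mathbf{T}}

\title[Ternary homogeneous structures with SU-rank 1]
{On the classification of ternary homogeneous structures with SU-rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We classify the ternary homogeneous structures that are supersimple with SU-rank~1 and have degenerate algebraic closure. They include all 2-transitive ternary homogeneous simple structures, and they need not be finitely constrained. Up to interdefinability, they are exactly the structures obtained in two steps. First, a binary random structure is considered up to the action of finite switching groups. Then generic ternary relations are added, subject to forbidden substructures in the manner of Henson. The structure produced by the first step is uniquely determined. We deduce the complete list of simple homogeneous 3-hypergraphs, the existence of ternary homogeneous Ramsey expansions, and answers to four questions of Koponen.

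\noindent
{\em Keywords}: model theory, homogeneous structure, simple theory, classification, constraint, switching, hypergraph.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A countable structure with a finite relational vocabulary is {\em homogeneous} if each isomorphism between two of its finite substructures is the restriction of an automorphism. It is {\em binary}, respectively {\em ternary}, if all its relation symbols have arity at most two, respectively three. Several classes of binary homogeneous structures have been classified, among them the graphs \cite{LW} and the digraphs \cite{Che}. The answer for digraphs consists of an uncountable family, constructed by Henson \cite{Hen} by forbidding substructures, and countably many other examples. Much less is known in arity three, except in the stable case \cite{Lach}. Even the homogeneous 3-hypergraphs have not been classified. There are uncountably many of them \cite{AL}, and the same holds for 3-hypertournaments \cite{Sul}.

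After the stable structures, the simple ones are the natural next case. Koponen has described the binary simple homogeneous structures \cite{KopB}. In \cite{Kop} she proved that a finitely constrained ternary simple homogeneous structure is supersimple with finite SU-rank, and in \cite{KopS} that dependence is trivial in every ternary supersimple homogeneous structure. Baldwin, Freitag and Mutchnik \cite{BFM} later showed that all simple homogeneous structures have finite SU-rank and are one-based. So dividing is now well understood.

These results do not say what the structures of SU-rank~1 are. In \cite[Section~5]{Kop} Koponen names the classification of the ternary ones, even with degenerate algebraic closure, as the ultimate goal. She shows that there are uncountably many. The closest earlier results assume some additional form of amalgamation. Conant \cite{Con} characterized simplicity for certain free amalgamation classes in terms of 3-irreducible constraints, and Palac\'in \cite{Pal} showed that higher amalgamation leads to random structures. The examples in \cite{Kop} are of two kinds, namely structures with free amalgamation and reducts of binary random structures. Problem~4(d) of that article asks whether, in the 2-transitive case, there is anything else.

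Our main result (Theorem~\ref{main}) gives the classification. It says that every example is a combination of these two kinds. Let $\mcM$ be ternary, homogeneous and supersimple with SU-rank~1 and degenerate algebraic closure. Then $\mcM$ has a canonical reduct, which we call its {\em core}. The core is a {\em switching structure}, that is, a binary random structure in which the relations are known only up to certain finite groups of relabellings. It is described by finite data, so there are only countably many cores. The structure $\mcM$ is recovered from its core by adding generic ternary relations and forbidding a set of finite structures. The only condition on this set is that every triple of the core has an expansion which occurs in no forbidden structure. Conversely, all structures built in this way have the stated properties.

Both constructions have precedents. The second one extends those of Henson \cite{Hen} and Conant \cite{Con}. Switching comes from the theory of two-graphs and their cohomology (see \cite{Cam}), and it appears in the descriptions by Thomas \cite{Tho} and Bennett \cite{Ben} of the reducts of random graphs and tournaments. Our task is to show that simplicity leaves no other possibilities.

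The constructions are defined in Section~\ref{Constructions}. The main step is taken in Section~\ref{Core}. There we ask when the type of a triple can be replaced by another type regardless of the surrounding structure, and we prove that such replacements are confluent. This appears to require higher amalgamation, which may fail in $\mcM$. We avoid it by forming an auxiliary structure which records types over each of two parameter sets, but not over their union. The independence theorem for $\mcM$ gives this structure quantifier elimination, and the independence theorem for the auxiliary structure then supplies the missing amalgam. Section~\ref{Tight} identifies the core, and Section~\ref{Constraints} describes the remaining constraints. In that section we also obtain Ramsey expansions, and we show that the classification describes the independent families in ternary simple homogeneous structures of any rank. We do not classify the structures of higher rank themselves.

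Section~\ref{Equivalence} deals with the 2-transitive case. We show that all constraints are weakly isolated if and only if no nontrivial equivalence relation is definable from one parameter, and that this happens exactly when the core is a generic cocycle with values in a finite abelian group. Section~\ref{Examples} gives explicit lists. In particular, the simple homogeneous 3-hypergraphs are, up to complementation, the edgeless one, the random one, the generic ones omitting a clique, and the parity hypergraph. All four parts of \cite[Problem~4]{Kop} are answered there as well. Some remaining problems are collected in the last section.

\section{Preliminaries}

\subsection{Notation and general concepts}

Calligraphic letters denote structures, and the corresponding italic letters denote their universes. We often write $AB$ for $A \cup B$. A finite structure is {\em permitted} with respect to $\mcM$ if it embeds into $\mcM$, and otherwise it is {\em forbidden}. The permitted structures form the {\em age} of $\mcM$. A {\em constraint} is a forbidden structure all of whose proper substructures are permitted. A {\em reduct} of $\mcM$ is a structure on $M$ whose relations are $\es$-definable in $\mcM$. Two structures are {\em interdefinable} if each is a reduct of the other.

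Algebraic closure in $\mcM$ is {\em degenerate} if every subset of $M$ is algebraically closed in $M$. We call $\mcM$ {\em 2-transitive} if all pairs of distinct elements have the same type. An equivalence relation is {\em nontrivial} if it is neither equality nor the full relation. Simple structures are assumed to be infinite. Throughout the article,
\begin{quote}
$\mbT$ denotes the class of ternary homogeneous structures which are supersimple with SU-rank~1 and have degenerate algebraic closure.
\end{quote}

\begin{fact}\label{general theory}
A ternary homogeneous simple structure is supersimple and has trivial dependence. If it is 2-transitive, then it belongs to $\mbT$.
\end{fact}

\noindent
The three assertions follow from \cite[Theorem~6.2]{BFM}, \cite[Corollary~3.4]{KopS} and \cite[Observation~2.5]{Kop}, respectively. We use this fact only in the applications of Theorem~\ref{main}.

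\subsection{Triangles}

Let the vocabulary be ternary. A {\em triangle} is a structure with universe $\{1,2,3\}$. Its {\em boundary} is the list of its three 2-element substructures. Distinct elements $a,b,c$ of a structure $\mcX$ determine a triangle $\mcX[a,b,c]$. If $t$ has the same boundary as $\mcX[a,b,c]$, then we can {\em replace} the triangle on $(a,b,c)$ by $t$, leaving the relations unchanged on all tuples whose range is not $\{a,b,c\}$. A structure is {\em locally permitted} if all its substructures with at most three elements are permitted.

\subsection{Strong types and the independence theorem}

We write $\bar a \equiv_A \bar b$ if $\bar a$ and $\bar b$ have the same type over $A$. We write $\bar a \steq_A \bar b$ if they have the same {\em strong type} over $A$, that is, the same type over $\acl(A)$. By $\bbM$ we denote a large saturated elementary extension of $\mcM$.

\begin{fact}\label{basic}
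Let $\mcM$ be $\omega$-categorical and supersimple with SU-rank~1 and degenerate algebraic closure.
\begin{itemize}
\item[(i)] Sets $X,B \subseteq \bbM$ are independent over $A \subseteq \bbM$ if and only if $X \cap B \subseteq A$. Independence is not affected by taking $\acl$.
\item[(ii)] If $A$ is finite, then $\steq_A$ is $A$-definable and has finitely many classes on $n$-tuples. Each class meets every elementary substructure containing $A$. The class of an element outside $A$ is infinite.
\item[(iii)] {\rm (Independence theorem)} Let $B_1,\ldots,B_n \subseteq \bbM$ be pairwise disjoint outside $A$. Let $\delta_1,\ldots,\delta_n$ be possibly infinite tuples of imaginaries with the same strong type over $A$, where $\delta_i$ is independent from $B_i$ over $A$. Then there is $\delta$, independent from $B_1\ldots B_n$ over $A$, such that $\delta \steq_{AB_i} \delta_i$ for all $i$.
\item[(iv)] Let $B$ be finite, and let $\mcN$ be a structure on $M \setminus B$ whose relations are $B$-definable in $\mcM$. Then $\mcN$ satisfies the assumptions made on $\mcM$.
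\end{itemize}
\end{fact}

\noindent
For these standard results see \cite{Kim} and \cite[Facts~2.6 and~2.7]{Kop}. Strong types suffice in (iii) because supersimple theories eliminate hyperimaginaries. If all data in (iii) are finite and lie in $M$, and the $\delta_i$ are elements outside $A$, then by (ii) there are infinitely many solutions $\delta$ in $M$.

\begin{observation}\label{triangle form}
Let $\mcM$ be as in Fact~\ref{basic}. Let $(a_1,a_2)$, $(a_1',a_3)$ and $(a_2',a_3')$ be pairs of distinct elements with $a_i \steq a_i'$ for $i=1,2,3$. Then there is a triple $(d_1,d_2,d_3)$ such that $d_1d_2 \equiv a_1a_2$, $d_1d_3 \equiv a_1'a_3$ and $d_2d_3 \equiv a_2'a_3'$.
\end{observation}

\begin{pf}
Move the second and third pairs by automorphisms fixing $\acl(\es)$, so that $a_1'=a_1$ and $a_2'=a_2$. Then apply the independence theorem over $\es$ to $a_3$ and $a_3'$.
\end{pf}

\section{Switching structures and Henson expansions}\label{Constructions}

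\noindent
In this section we define the two constructions, state the classification, and prove its easy direction.

\begin{defin}{\rm
A {\em label system} consists of a finite nonempty set $Q$ of {\em sorts}, disjoint finite nonempty sets $Y_{pq}$ of {\em labels} for $p,q \in Q$, and an involution $y \mapsto \bar y$ of $Y=\bigcup Y_{pq}$ which maps $Y_{pq}$ onto $Y_{qp}$.

A {\em labelling} $\ell$ of a set assigns a sort to each element. To distinct elements $a,b$ of sorts $p,q$ it assigns a label $\ell(a,b) \in Y_{pq}$, in such a way that $\ell(b,a)=\overline{\ell(a,b)}$. The {\em generic labelling} $\mcL$ is the Fra\"iss\'e limit of all finite labellings. It is a binary random structure.
}\end{defin}

\noindent
Let $\sigma$ be a permutation of $\bigcup_q Y_{pq}$ which preserves each $Y_{pq}$, and let $a$ have sort $p$. To {\em switch by $\sigma$ at $a$} is to change $\ell(a,b)$ into $\sigma(\ell(a,b))$ for all $b \neq a$, and to change $\ell(b,a)$ accordingly.

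\begin{defin}\label{switching}{\rm
(i) A {\em switching system} is a label system together with a group $\Sigma_p$ of such permutations for each $p \in Q$, and a group $\Gamma$ of automorphisms of the label system, which may permute the sorts. We require that switchings by members of the groups $\Sigma_p$ at distinct elements commute, and that $\gamma\Sigma_p\gamma^{-1}=\Sigma_{\gamma p}$ for $\gamma \in \Gamma$.\\
(ii) Two labellings of a finite set are {\em equivalent} if the second arises from the first by switching at each element by a member of the appropriate $\Sigma_p$, and then applying one member of $\Gamma$ to all sorts and labels.\\
(iii) The system is {\em ternary} if two labellings of a finite set are equivalent whenever their restrictions to every subset with at most three elements are equivalent.\\
(iv) The {\em switching structure} of a ternary system is the reduct of $\mcL$ which has one relation for each equivalence class of labellings of $\{1,\ldots,n\}$, for $n=1,2,3$.
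}\end{defin}

\noindent
A switching structure is homogeneous. Indeed, two tuples of distinct elements with the same quantifier-free type carry equivalent labellings. The operations which witness this can be applied to any one-point extension of the first labelling, and the result is realized over the second tuple because $\mcL$ is generic.

\begin{defin}\label{henson}{\rm
Let $\mcC$ be a switching structure with vocabulary $V_0$, and let $V_1$ be a finite set of new ternary symbols. By an {\em expansion} we mean an expansion to $V_0 \cup V_1$ in which the symbols of $V_1$ hold only of triples of distinct elements. Let $\mbF$ be a set of expansions of members of the age of $\mcC$, each with at least three elements.\\
(i) A 3-element expansion is {\em harmless} if it embeds into no member of $\mbF$. We call $\mbF$ {\em admissible} if every 3-element substructure of $\mcC$ has a harmless expansion.\\
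(ii) $\mbK(\mcC,\mbF)$ is the class of those expansions of members of the age of $\mcC$ into which no member of $\mbF$ embeds.\\
(iii) If $\mbF$ is admissible, then the Fra\"iss\'e limit of $\mbK(\mcC,\mbF)$ is called a {\em Henson expansion} of $\mcC$. It exists by Proposition~\ref{converse}.
}\end{defin}

\begin{theor}\label{main}
Every Henson expansion of a switching structure belongs to $\mbT$. Conversely, every $\mcM \in \mbT$ is interdefinable with a Henson expansion of a switching structure $\mcC$. The reduct $\mcC$ is determined by $\mcM$ up to interdefinability.
\end{theor}

\noindent
The proof is completed in Section~\ref{proof of main}. Let $\mbK^*(\mcC,\mbF)$ be the class of members of $\mbK(\mcC,\mbF)$ equipped with a labelling which induces their $V_0$-reduct.

\begin{prop}\label{converse}
If $\mbF$ is admissible, then $\mbK(\mcC,\mbF)$ and $\mbK^*(\mcC,\mbF)$ have the disjoint amalgamation property. Their limits $\mcM$ and $\mcM^*$ belong to $\mbT$. Up to isomorphism, $\mcM$ is a reduct of $\mcM^*$, and $\mcC$ is the $V_0$-reduct of $\mcM$.
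\end{prop}

\begin{pf}
To amalgamate two structures, first amalgamate their $V_0$-reducts, or their labellings, disjointly. Then give a harmless expansion to every triple that is contained in neither of them. A copy of a member of $\mbF$ in the result would contain such a triple, which is impossible. So the limits exist and have degenerate algebraic closure.

Since $\mcC$ is a homogeneous reduct of $\mcL$, a labelling which induces a substructure of a permitted $V_0$-structure extends to a labelling which induces all of it. Hence forgetting the labelling of $\mcM^*$ gives a structure with the extension property for $\mbK(\mcC,\mbF)$. In the same way, harmless expansions show that the $V_0$-reduct of $\mcM$ has the extension property for the age of $\mcC$.

Let $B_1,\ldots,B_n \subseteq M^*$ be finite sets, any two of which intersect in $A$. Let $p_i(x)$ be nonalgebraic complete types over $B_i$ with the same restriction to $A$. They determine a labelling of $\{x\} \cup \bigcup_i B_i$. They also determine the expansion of every triple, except for the triples $\{x,u,v\}$ with $u$ and $v$ in different sets $B_i \setminus A$. Expand these harmlessly. As before, the result belongs to $\mbK^*(\mcC,\mbF)$, so $\bigcup_i p_i$ is consistent. This applies to the terms of any indiscernible sequence of finite tuples. Therefore no nonalgebraic 1-type divides over $\es$, and $\mcM^*$ is supersimple with SU-rank~1. By Fact~\ref{basic}~(iv), so is $\mcM$.
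\end{pf}

\section{Extracting a core from the independence theorem}\label{Core}

\noindent
Throughout this section $\mcM \in \mbT$, and $Q$ is the finite set of strong 1-types of $\mcM$ over $\es$. The main technical result is Proposition~\ref{over a model}.

\begin{defin}{\rm
Let $t$ and $t'$ be permitted triangles with the same boundary. We write $t \to t'$ if replacing one occurrence of $t$ by $t'$ in a permitted structure always gives a permitted structure. We write $t \sim t'$ if there is $s$ such that $t \to s$ and $t' \to s$. We call $\mcM$ {\em tight} if $t \to t'$ implies $t=t'$.
}\end{defin}

\noindent
The relation $\to$ is reflexive and transitive, and it is preserved by permutations of $\{1,2,3\}$.

Suppose that $\bar b$ is a triple with triangle $t$. Call a finite set $B$, disjoint from $\bar b$, a {\em test set} for $\bar b$ if replacing $t$ by $s$ in the structure on $B\bar b$ gives a permitted structure only when $t \to s$. Test sets exist. For each of the finitely many $s$ with $t \not\to s$ we choose a counterexample, embed it so that its distinguished triple is $\bar b$, and take the union of the remaining elements.

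To prove $t \sim t'$ we need a single triple that passes the tests of two different sets. The following lemma makes this possible.

\begin{lem}\label{two sets}
Let $B_1,B_2 \subseteq \bbM$ be finite and disjoint, and let $B=B_1 \cup B_2$. For finite tuples from $\bbM \setminus B$, write $\bar x \approx \bar y$ if there is a bijection $\theta : \acl(\bar x) \to \acl(\bar y)$ which sends $\bar x$ to $\bar y$ and is elementary both over $B_1$ and over $B_2$. Let $\mcN$ be the structure on $\bbM \setminus B$ whose relations are the $\approx$-classes.

Then the relations of $\mcN$ are $B$-definable in $\bbM$, and two tuples have the same type in $\mcN$ if and only if they are $\approx$-equivalent.
\end{lem}

\begin{pf}
The relation $\approx$ is an equivalence relation and passes to subtuples. It is coarser than $\equiv_B$, so by $\omega$-categoricity its classes are $B$-definable. It remains to check the back-and-forth property.

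Let $\theta$ witness $\bar x \approx \bar y$, let $d \notin B\bar x$, and let $\delta$ enumerate $\acl(\bar x d)$. For $i=1,2$, extend $\theta$ to an automorphism $g_i$ fixing $B_i$ pointwise. Then $g_1\delta \steq_{\bar y} g_2\delta$. Since $g_i d \notin B_i$, the tuple $g_i\delta$ is independent from $B_i$ over $\bar y$. The independence theorem over $\bar y$ gives $\delta'$, independent from $B$ over $\bar y$, such that $\delta' \steq_{\bar y B_i} g_i\delta$ for $i=1,2$. Then $\delta'$ enumerates $\acl(\bar y d')$ for some $d' \notin B\bar y$, and the map $\delta \mapsto \delta'$ witnesses $\bar x d \approx \bar y d'$.
\end{pf}

\noindent
For each $q \in Q$ choose a realization $w_q \in M$, and let $M_0=M \setminus \{w_q : q \in Q\}$. Since algebraic closure is degenerate, the Tarski--Vaught test shows that every cofinite subset of $M$ is an elementary substructure. This applies to $M_0$ and to $M_0 \cup \{w_q\}$. Hence
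\begin{equation}\label{acl is dcl}
\acl(M_0 w_q)=\dcl(M_0 w_q) \quad \text{for all } q \in Q.
\end{equation}

\begin{prop}\label{over a model}
Let $\bar b=(b_1,b_2,b_3)$ and $\bar c=(c_1,c_2,c_3)$ be triples of distinct elements of $\bbM$, with triangles $t$ and $t'$. Suppose that each $b_i$ realizes one of the types $\tp(w_q/M_0)$, and that $b_ib_j \equiv_{M_0} c_ic_j$ for all $i<j$. Then $t \sim t'$.
\end{prop}

\begin{pf}
Choose test sets $B_1$ for $\bar b$ and $B_2$ for $\bar c$ which are disjoint from each other and from $\bar b\bar c$. Let $B=B_1 \cup B_2$, with a fixed enumeration. We first arrange that
\begin{equation}\label{position}
B \cap M_0=\es \text{ and $M_0$ meets every nonalgebraic strong 1-type over $B$.}
\end{equation}
Take $B' \subseteq M_0$ with $B' \steq B$, and a finite $W \subseteq M_0 \setminus B'$ which meets every nonalgebraic strong 1-type over $B'$. The sets $W$ and $\bar b\bar c$ are disjoint. So the independence theorem over $\es$ gives $B''$ such that $B'' \equiv_W B'$ and $B'' \equiv_{\bar b\bar c} B$. We can move $B''$ over $W\bar b\bar c$ so that it avoids $M_0$. Replacing $B$ by $B''$ gives~(\ref{position}). Let $\mcN$ and $\approx$ be as in Lemma~\ref{two sets}.

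Let $e$ be a 2-element subset of $\{1,2,3\}$, and let $\bar b_e$ and $\bar c_e$ be the corresponding pairs. Choose an automorphism $f_e$ over $M_0$ which sends $\bar b_e$ to $\bar c_e$. Let $\delta$ enumerate $\acl(M_0\bar b_e)$. Apply the independence theorem over $M_0$ to $\delta$ and $B_1$, and to $f_e\delta$ and $B_2$. We obtain a map $\varphi_e$ on $\acl(M_0\bar b_e)$, fixing $M_0$ pointwise, such that
\[
\varphi_e \text{ is elementary over } B_1
\quad\text{and}\quad
\varphi_e f_e^{-1} \text{ is elementary over } B_2.
\]
Moreover, the elements $d_i^e=\varphi_e(b_i)$, for $i \in e$, lie outside $B$.

\medskip
\noindent
{\bf Claim.} If $i \in e \cap e'$, then $d_i^e$ and $d_i^{e'}$ have the same strong type in $\mcN$.

\medskip
\noindent
{\em Proof of the claim.}
By~(\ref{acl is dcl}), $f_e$ and $f_{e'}$ agree on $\acl(M_0b_i)$. So on $\acl(M_0d_i^e)$ we have
\[
\varphi_{e'}\varphi_e^{-1}=(\varphi_{e'}f_{e'}^{-1})(\varphi_e f_e^{-1})^{-1}.
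\]
The left side is elementary over $B_1$ and the right side over $B_2$. Hence $(z,d_i^e) \approx (z,d_i^{e'})$ for every $z \in M_0$, and by Lemma~\ref{two sets} these pairs have the same type in $\mcN$.

Equality of strong 1-types in $\mcN$ is an equivalence relation with finitely many classes. It is $\es$-definable in $\mcN$, and therefore $B$-definable in $\bbM$. By~(\ref{position}) we can choose $z \in M_0$ in the class of $d_i^e$. Then $d_i^{e'}$ is also in the class of $z$. This proves the claim.

\medskip
By Fact~\ref{basic}~(iv), Observation~\ref{triangle form} applies to $\mcN$. So there is a triple $\bar d$ such that $(d_i,d_j) \approx (d_i^e,d_j^e)$ whenever $e=\{i,j\}$. In particular,
\[
\bar d_e \equiv_{B_1} \bar b_e \quad\text{and}\quad \bar d_e \equiv_{B_2} \bar c_e \quad\text{for all } e.
\]
Let $s$ be the triangle of $\bar d$. As the vocabulary is ternary, the structure on $B_1\bar d$ is obtained from that on $B_1\bar b$ by replacing $t$ by $s$. Since $B_1$ is a test set, $t \to s$. Using $B_2$ we get $t' \to s$.
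\end{pf}

\noindent
We now pass from $M_0$ to a finite set. Let $Z \subseteq M$ be finite, and let $w_q \in M \setminus Z$ realize $q$, for $q \in Q$. Put
\[
Z^+=Z \cup \{w_q : q \in Q\}, \qquad
D_q=\{d \in M \setminus Z^+ : d \steq_Z w_q\}, \qquad
D=\bigcup_{q \in Q} D_q.
\]
Each $D_q$ is $Z^+$-definable. Give the elements of $D_q$ the sort $q$. For distinct $a \in D_p$ and $b \in D_q$, let $\lambda(a,b)=(p,q,\tp(a,b/Z))$. Let $Y_{pq}$ be the set of labels that arise in this way. This defines a label system and a labelling $\lambda$ of $D$.

\begin{defin}{\rm
We call $(Z,(w_q)_{q \in Q})$ a {\em frame} if $t \sim t'$ whenever $t$ and $t'$ are the triangles of two triples from $D$ with the same labelling.
}\end{defin}

\begin{lem}\label{frame}
A frame exists. Every frame has the following properties.
\begin{itemize}
\item[(i)] Let $A \subseteq M$ be finite and $d \in D_q \setminus A$. Let $x_1,\ldots,x_k \in D \setminus A$ be distinct, of sorts $p_1,\ldots,p_k$, and let $y_i \in Y_{p_iq}$. Then there are infinitely many $d' \steq_{ZA} d$ in $D_q$ with $\lambda(x_i,d')=y_i$ for all $i$. In particular, $\lambda$ is the generic labelling.
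\item[(ii)] $\mcM \res D$ is an elementary substructure of $\mcM$, and so is isomorphic to $\mcM$.
\item[(iii)] Let $X \subseteq D$ be finite, and let $\mcX'$ arise from $\mcM \res X$ by replacements of the form $t \to t'$. Then $\mcX'$ has a copy in $D$ with the same labelling as $X$.
\end{itemize}
\end{lem}

\begin{pf}
Suppose that $t \not\sim t'$, and fix which of the types $\tp(w_q/M_0)$ each $b_i$ is to realize. Then the hypotheses of Proposition~\ref{over a model} form an inconsistent set of formulas over $M_0$ in the variables $\bar b\bar c$. By compactness, finitely many of them are inconsistent. There are finitely many cases, and we let $Z \subseteq M_0$ contain the parameters needed in all of them. This gives a frame.

(i) All elements of $D_{p_i}$ have the same strong type over $Z$. So there is $d_i \steq_Z d$ such that $(x_i,d_i)$ has the type over $Z$ prescribed by $y_i$. Apply the independence theorem over $Z$ to $d,d_1,\ldots,d_k$ and the sets $A,\{x_1\},\ldots,\{x_k\}$.

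(ii) Let $X \subseteq D$ be finite, and let $d \in M \setminus X$ have strong type $q$. As $X \cap Z=\es$, the independence theorem over $\es$ gives $d' \in D_q$ with $d' \equiv_X d$.

(iii) Make the same replacements in $\mcM \res Z^+X$, and embed the result into $\mcM$ over $Z^+$. The types of elements and pairs over $Z^+$ are unchanged.
\end{pf}

\begin{cor}\label{confluence}
The relation $\sim$ is an equivalence relation. Each of its classes contains a triangle $t_0$ such that $t \to t_0$ for all $t$ in the class.
\end{cor}

\begin{pf}
Suppose that $t \to t_1$ and $t \to t_2$. By parts (ii) and (iii) of Lemma~\ref{frame}, $t_1$ and $t_2$ are realized in $D$ with the same labelling. Hence $t_1 \sim t_2$. It follows that $\sim$ is transitive. Each class is finite and directed by $\to$, which gives $t_0$.
\end{pf}

\begin{defin}{\rm
A triangle $t_0$ as in Corollary~\ref{confluence} is called {\em free}. The {\em core} $\mcM^c$ is the reduct of $\mcM$ with one relation for each 1-type, one for each 2-type, and one for each $\sim$-class of triangles. The core $\mcX^c$ of a locally permitted structure $\mcX$ is defined in the same way.
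}\end{defin}

\noindent
Whether the triangle of a triple is free does not depend on the order of its elements. In a permitted structure we may replace any set of triangles, one at a time, by free triangles from the same $\sim$-classes. The result is permitted and has the same core.

\begin{lem}\label{counting}
If a member of $\mbT$ is a reduct of a generic labelling, then it is tight.
\end{lem}

\begin{pf}
Suppose that $t \to t'$ and $t \neq t'$. Take a labelling of $\{1,2,3\}$ which induces $t$. Replace each point by $n$ points, and label the pairs inside the three parts arbitrarily. This gives a permitted structure with $3n$ elements and at least $n^3$ occurrences of $t$ on different triples. By replacing subsets of them we get $2^{n^3}$ permitted structures on the same set. But this set has only $2^{O(n^2)}$ labellings.
\end{pf}

\begin{prop}\label{core}
The core $\mcM^c$ belongs to $\mbT$ and is tight.
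\end{prop}

\begin{pf}
For permitted $\mcX$, let $E(\mcX)$ be the set of cores of permitted extensions of $\mcX$ by one new point. As $\mcM$ is homogeneous, the homogeneity of $\mcM^c$ follows if $E(\mcX)$ depends only on $\mcX^c$.

Two permitted structures with the same core can be turned into the same structure by replacing all triangles by free ones. So it suffices to show that $E(\mcX)=E(\mcX')$ when $\mcX'$ arises from $\mcX$ by replacements $t \to t'$. By Lemma~\ref{frame}~(ii) and~(iii), these structures have copies in $D$ with the same labelling. By Lemma~\ref{frame}~(ii), all their permitted one-point extensions are realized in $D$. The core of a subset of $D$ is determined by its labelling. So by Lemma~\ref{frame}~(i), both $E(\mcX)$ and $E(\mcX')$ consist of the cores determined by the one-point extensions of their common labelling.

Thus $\mcM^c$ is homogeneous, and $\mcM^c \in \mbT$ by Fact~\ref{basic}~(iv). It is isomorphic to $\mcM^c \res D$, which is a reduct of the generic labelling $\lambda$. Hence it is tight by Lemma~\ref{counting}.
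\end{pf}

\begin{cor}\label{free extension}
Let $\mcX'$ be finite and locally permitted, and suppose that its core embeds into $\mcM^c$. If $\mcX \subseteq \mcX'$ is permitted and every triangle of $\mcX'$ that is not contained in $X$ is free, then $\mcX'$ is permitted.
\end{cor}

\begin{pf}
Embed $\mcX$ into $\mcM$. By the homogeneity of $\mcM^c$, this map extends to an embedding of the core of $\mcX'$ into $\mcM^c$. In the image, replace each triangle not contained in $X$ by the corresponding free triangle of $\mcX'$.
\end{pf}

\section{Tight structures and switching}\label{Tight}

\noindent
We now identify the core. The switching groups are found by comparing the labellings given by two frames.

\begin{prop}\label{tight is switching}
Every tight $\mcC \in \mbT$ is interdefinable with a switching structure whose sorts are the strong 1-types of $\mcC$ over $\es$.
\end{prop}

\begin{pf}
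Fix a frame for $\mcC$, with $Z$, $Z^+$, $D$ and $\lambda$ as above. Since $\mcC$ is tight, $\sim$ is equality. So each finite labelling $\ell$ determines a structure $\Phi(\ell)$, namely the structure which $\mcC$ induces on any copy of $\ell$ in $D$.

Identify labels $y,y' \in Y_{pq}$ if changing the label of a single pair from $y$ to $y'$ never changes $\Phi$. This is an equivalence relation which respects the involution. By changing one pair at a time we see that $\Phi$ is well defined on labellings in the quotient system. We pass to this quotient and keep the notation. Lemma~\ref{frame}~(i) still holds, and now
\begin{equation}\label{reduced}
\text{if changing one label from $y$ to $y'$ never changes $\Phi$, then $y=y'$.}
\end{equation}

Let $\Sigma_p$ consist of all $\sigma$ such that switching by $\sigma$ at an element of sort $p$ never changes $\Phi$. Let $\Gamma$ consist of all automorphisms of the label system which never change $\Phi$. Clearly $\gamma\Sigma_p\gamma^{-1}=\Sigma_{\gamma p}$.

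Switch at distinct elements $a$ and $b$ in the two possible orders. The results have the same image under $\Phi$ and differ at most on the pair $\{a,b\}$. Their labels on this pair depend only on its original label. Their other labels can be arbitrary, since switchings are bijective. By~(\ref{reduced}) the results are equal. So we have a switching system, and equivalent labellings have the same image under $\Phi$.

\medskip
\noindent
{\bf Claim.} If $\Phi(\ell)=\Phi(\ell')$, then $\ell$ and $\ell'$ are equivalent.

\medskip
\noindent
{\em Proof of the claim.}
Let $X,X' \subseteq D$ be copies of $\ell$ and $\ell'$. The natural bijection $X' \to X$ is an isomorphism of substructures of $\mcC$. By Lemma~\ref{frame}~(ii) it extends to an embedding of $\mcC \res Z^+X'$ into $\mcC \res D$, and then to an automorphism $g$ of $\mcC$. Thus $gZ \subseteq D$, and in particular $gZ \cap Z=\es$.

The set $U=D \cap gD$ contains $X$. It carries two labellings, namely $\lambda$ and $\lambda'(a,b)=\lambda(g^{-1}a,g^{-1}b)$. On $X$ these are $\ell$ and $\ell'$. An element of sort $p$ under $\lambda$ has sort $\gamma p$ under $\lambda'$, where $\gamma$ is the permutation of $Q$ induced by $g^{-1}$.

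Let $\Omega$ be the set of strong types over $Z \cup gZ$ of elements of $U$. Each member of $\Omega$ has a sort, given by $\lambda$. Every sort $p$ occurs, by the independence theorem over $\es$ applied to an element of $D_p$ over $Z$ and an element of $gD_{\gamma p}$ over $gZ$. Consider any finite labelling $m$, together with an assignment of members of $\Omega$, of the right sorts, to its points. By Lemma~\ref{frame}~(i) with $A=gZ$, it is realized in $(U,\lambda)$.

Let $a,b \in U$ be distinct, with strong types $\alpha,\beta \in \Omega$ of sorts $p,q$. Then $\alpha$, $\beta$ and $\lambda(a,b)$ determine the labelling of $\{a,b\} \cup gZ \subseteq D$. Hence they determine $\tp(a,b/gZ)$, and so they determine $\lambda'(a,b)$. We thus have maps
\[
\pi_{\alpha\beta} : Y_{pq} \to Y_{\gamma p,\gamma q}
\quad\text{with}\quad
\lambda'(a,b)=\pi_{\alpha\beta}(\lambda(a,b)).
\]
For $m$ and an assignment as above, let $\pi(m)$ be the result of applying $\gamma$ to the sorts and these maps to the labels. Since $m$ is realized in $U$,
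\begin{equation}\label{pi preserves}
\Phi(\pi(m))=\Phi(m).
\end{equation}
If $\pi_{\alpha\beta}(y)=\pi_{\alpha\beta}(y')$, then (\ref{pi preserves}) shows that changing one label from $y$ to $y'$ never changes $\Phi$. So each $\pi_{\alpha\beta}$ is injective. Since $\gamma$ permutes the finite set $Q$, counting shows that each is bijective.

Fix $o_p \in \Omega$ of sort $p$ for every $p$. The maps $\pi_{o_po_q}$ form an automorphism $\hat\gamma$ of the label system, and $\hat\gamma \in \Gamma$ by~(\ref{pi preserves}). For $\alpha$ of sort $p$, let $\sigma_\alpha$ act on $Y_{pq}$ as $\hat\gamma^{-1}\pi_{\alpha o_q}$. If we assign $\alpha$ to one point and the types $o_q$ to all others, then (\ref{pi preserves}) shows that $\sigma_\alpha \in \Sigma_p$.

Finally, assign $\alpha$ to $a$, $\beta$ to $b$, and the types $o_q$ to all other points of $m$. Let $m'$ arise from $m$ by switching by $\sigma_\alpha$ at $a$ and by $\sigma_\beta$ at $b$, and then applying $\hat\gamma$. Then $m'$ and $\pi(m)$ have the same image under $\Phi$ and differ at most on $\{a,b\}$. As in the proof of commutation, (\ref{reduced}) shows that they agree there too. So every $\pi_{\alpha\beta}$ is the composite of these two switchings and $\hat\gamma$. Hence $\ell'=\pi(\ell)$ is equivalent to $\ell$. This proves the claim.

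\medskip
Two tuples of distinct elements of $D$ therefore have the same type in $\mcC$ if and only if their labellings are equivalent. Since $\mcC$ is ternary, so is the switching system. Its switching structure is interdefinable with $\mcC \res D$, which is isomorphic to $\mcC$.
\end{pf}

\section{Constraints and free triangles}\label{Constraints}

\noindent
Let $\mcM \in \mbT$ and $\mcC=\mcM^c$. It remains to understand the constraints of $\mcM$ that are not explained by $\mcC$.

\begin{prop}\label{no free triangle}
Let $\mcX$ be a locally permitted constraint of $\mcM$ whose core embeds into $\mcC$. Then no triangle of $\mcX$ is free.
\end{prop}

\noindent
We first fix some notation. Take a frame {\em for $\mcC$}, with $Z$, $w_q$, $Z^+$, $D_q$, $D$ and $\lambda$ as in Section~\ref{Core}. As $\mcC$ is tight, the labelling of a tuple from $D$ determines its type over $Z$ in $\mcC$. If we replace all triangles of $\mcM \res Z^+$ by free ones, we get a permitted structure with the same core. So after moving the frame by an automorphism of $\mcC$, we may assume that all triangles of $\mcM \res Z^+$ are free. From now on $\equiv$ and $\steq$ refer to $\mcM$. Put
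\[
P_q=\{d \in D_q : d \equiv_Z w_q\}, \qquad P=\bigcup_q P_q.
\]

Let $\mcX$ be a finite locally permitted structure whose core has been identified with a substructure of $\mcC \res D$. Choose a structure $\mcX^+$ on $Z^+ \cup X$, with core $\mcC \res Z^+X$, as follows. It agrees with $\mcM$ on $Z^+$ and with $\mcX$ on $X$. Each $x \in X$ of sort $q$ has the same relations to $Z$ as $w_q$ has. All remaining triangles are free. Then every triangle not contained in $X$ is free, so Corollary~\ref{free extension} gives:
\begin{equation}\label{plus}
\parbox{0.86\textwidth}{If $\mcX_1 \subseteq \mcX$ is permitted, then so is $\mcX^+ \res Z^+X_1$. Every embedding of the latter into $\mcM$ over $Z^+$ maps $X_1$ into $P$ and preserves its labelling.}
\end{equation}

\begin{lem}\label{types are strong}
Let $A \subseteq P$ be finite and let $u,v \in P_q \setminus A$. If $u \equiv_{ZA} v$, then $u \steq_{ZA} v$.
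\end{lem}

\begin{pf}
Let $R$ be the set of realizations of $\tp(u/ZA)$ in $P_q$. We first show that, for distinct $x,x' \in R$, the label $\lambda(x,x')$ decides whether $x \steq_{ZA} x'$.

Suppose that $y,y' \in R$ and $\lambda(y,y')=\lambda(x,x')$. Then $Axx'$ and $Ayy'$ have the same labelling, so the structures on $ZAxx'$ and $ZAyy'$ have the same core. These structures can differ only on the triples $(z,x,x')$ with $z \in ZA$. For each such triple choose a free triangle in its $\sim$-class. Let $W$ be a finite set, disjoint from $ZAxx'$, which meets the strong types of $x$ and of $x'$ over $ZA$. Put the chosen triangles into $\mcM \res ZAWxx'$, and embed the result over $ZAW$. Each of $x$ and $x'$ keeps its type over $ZAW$, and hence its strong type over $ZA$. Do the same for $y$ and $y'$. The two new pairs have the same type over $ZA$. Therefore $x \steq_{ZA} x'$ if and only if $y \steq_{ZA} y'$.

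Now suppose that $u \not\steq_{ZA} v$. Choose $u' \in R \setminus \{u\}$ with $u' \steq_{ZA} u$, and let $y_1=\lambda(u,u')$ and $y_2=\lambda(u,v)$. By what we just proved and the transitivity of $\steq_{ZA}$, there are no distinct $x_1,x_2,x_3 \in R$ with
\begin{equation}\label{bad triple}
\lambda(x_1,x_2)=\lambda(x_1,x_3)=y_1 \quad\text{and}\quad \lambda(x_2,x_3)=y_2.
\end{equation}
If $A=\es$, then $R=P_q$. A triple with this labelling exists in $D_q$ because $\lambda$ is generic, and it exists in $P_q$ by~(\ref{plus}). This contradiction shows that all elements of $P_q$ have the same strong type over $Z$.

For general $A$ we can therefore choose $v'$ with $u'v' \steq_Z uv$, and apply the independence theorem over $Z$. It gives $x \in P_q$ such that $x \equiv_{ZA} u$, $x \equiv_{Zu} u'$ and $x \equiv_{Zu'} v'$. Then $(u,u',x)$ satisfies~(\ref{bad triple}), which is again a contradiction.
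\end{pf}

\noindent
{\bf Proof of Proposition~\ref{no free triangle}.}
Suppose that $\mcX[a,b,c]$ is free, and let $B=X \setminus \{a,b,c\}$. By Lemma~\ref{frame}~(ii) we can identify the core of $\mcX$ with a substructure of $\mcC \res D$ and form $\mcX^+$. By~(\ref{plus}), deleting any one of $a,b,c$ from $\mcX^+$ leaves a permitted structure.

Embed $\mcX^+ \res Z^+Bab$ into $\mcM$ over $Z^+$, and denote the images again by $B$, $a$ and $b$. They lie in $P$. By homogeneity there are $c_1,c_2 \in M$ which realize the types that $\mcX^+$ prescribes for $c$ over $Z^+Ba$ and over $Z^+Bb$, respectively. They lie in the same set $P_q$, and $c_1 \equiv_{ZB} c_2$. By Lemma~\ref{types are strong}, $c_1 \steq_{ZB} c_2$. The independence theorem over $ZB$ now gives $c' \in P_q$ such that $c' \equiv_{ZBa} c_1$ and $c' \equiv_{ZBb} c_2$.

The triple $(a,b,c')$ has the labelling that was given to $(a,b,c)$. So $\mcM[a,b,c'] \sim \mcX[a,b,c]$. As the second triangle is free, $\mcM[a,b,c'] \to \mcX[a,b,c]$. This replacement turns $\mcM \res Babc'$ into a copy of $\mcX$. Thus $\mcX$ is permitted, which is a contradiction.
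\hfill$\square$

\subsection{Proof of Theorem~\ref{main}}\label{proof of main}

The first assertion is part of Proposition~\ref{converse}.

Let $\mcM \in \mbT$. By Propositions~\ref{core} and~\ref{tight is switching}, its core is interdefinable with a switching structure $\mcC$. Expand $\mcC$ by one ternary relation for each permitted triangle of $\mcM$. The expansion is homogeneous and interdefinable with $\mcM$, and we identify the two. Let $\mbF$ consist of the constraints of this structure which are expansions of members of the age of $\mcC$. Then the age of $\mcM$ is $\mbK(\mcC,\mbF)$. Members of $\mbF$ have at least three elements, since $\mcC$ and $\mcM$ have the same 1-types and 2-types. Those with exactly three elements are forbidden triangles. The others are locally permitted, so they contain no free triangle by Proposition~\ref{no free triangle}. Hence all free triangles are harmless, and $\mbF$ is admissible by Corollary~\ref{confluence}.

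For uniqueness, let $\mcM$ be the limit of any class $\mbK(\mcC,\mbF)$ as in Definition~\ref{henson}. If two permitted triangles have the same $V_0$-reduct, then both can always be replaced by a harmless expansion of that reduct. So they are $\sim$-equivalent.

Conversely, suppose that $t \to t'$ in $\mcM$. Take a permitted $V_0$-structure with an occurrence of the reduct of $t$. Expand that triple by $t$ and all other triples harmlessly. The result belongs to $\mbK(\mcC,\mbF)$, and it still does when $t$ is replaced by $t'$. Hence the reducts of $t$ and $t'$ are related by $\to$ in $\mcC$. They are equal by Lemma~\ref{counting}.

So $\mcC$ is interdefinable with the core of $\mcM$. The core is defined in terms of types, and is therefore the same for interdefinable members of $\mbT$. This completes the proof of Theorem~\ref{main}.

\subsection{Two consequences}

A class of finite ordered structures is a {\em Ramsey class} if, for all members $\mcX_1,\mcX_2$, there is a member $\mcX_3$ such that every 2-colouring of the copies of $\mcX_1$ in $\mcX_3$ is constant on the copies inside some copy of $\mcX_2$. The existence of Ramsey expansions of homogeneous structures was asked about in \cite{BPT}.

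\begin{cor}\label{ramsey}
Every $\mcM \in \mbT$ is a reduct of a ternary homogeneous ordered structure whose age is a Ramsey class.
\end{cor}

\begin{pf}
Call an ordered structure {\em irreducible} if any two of its elements occur together in a tuple of some relation other than the order. By the theorem of Ne\v set\v ril and R\"odl \cite{NR} (see also \cite{HN}), the finite ordered structures into which no member of a given set of irreducible structures embeds form a Ramsey class.

Consider all linear orderings of members of $\mbK^*(\mcC,\mbF)$. By Proposition~\ref{converse}, this is an amalgamation class and $\mcM$ is a reduct of its limit. Choose one label in each $Y_{pq}$, and one harmless expansion of each labelling of $\{1,2,3\}$. Use unary symbols for the sorts. Use binary and ternary symbols, holding only of increasing tuples, for the labels and expansions that were {\em not} chosen. This change of vocabulary preserves embeddings.

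A minimal ordered structure outside the class is now irreducible. If it has two or three elements, then some tuple in a relation covers it, since otherwise it would be described by the chosen label or expansion. If it has more elements, then it is a labelled member of $\mbF$, so each of its increasing triples lies in a ternary relation.
\end{pf}

\noindent
The classification also applies to independent families in structures of higher rank.

\begin{prop}\label{higher rank}
Let $\mcM$ be ternary, homogeneous and simple. Let $B \subseteq M$ be finite, and let $S$ be a finite nonempty set of nonalgebraic complete types of finite real tuples over $B$. Regard each finite $B$-independent family of realizations of types in $S$ as a structure, whose points are the members of the family and whose relations are the types over $B$ of at most three members. Then these structures form the age of a member of $\mbT$.
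\end{prop}

\begin{pf}
As $\mcM$ is ternary and homogeneous, such a structure determines the type of the whole family over $B$. The class is hereditary, and nonforking extensions give disjoint amalgamation. Let $\mcM'$ be its limit.

An indiscernible sequence in $\mcM'$ corresponds to a $B$-indiscernible sequence $(\bar b_i)$ in $\bbM$. A nonalgebraic 1-type over its first term corresponds to a type $p(\bar x,\bar b_0)$ which does not fork over $B$. By simplicity, $\bigcup_i p(\bar x,\bar b_i)$ does not fork over $B$. So it has a realization which is independent from the sequence. Thus no nonalgebraic 1-type of $\mcM'$ divides over $\es$.
\end{pf}

\section{Equivalence relations, constraints and cocycles}\label{Equivalence}

\noindent
Following \cite[Definition~5.1]{Kop}, we call a constraint {\em weakly isolated} if, for any three distinct elements of it, some replacement of their triangle makes it permitted. Koponen \cite[Theorem~5.7]{Kop} showed that a constraint which is not weakly isolated gives rise to a definable equivalence relation. For 2-transitive structures we prove the converse, and we determine all structures in which neither phenomenon occurs.

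\begin{defin}\label{cocycle}{\rm
Let $G$ be a finite abelian group and let $\varepsilon \in G$. Consider the switching system with one sort, $Y=G$ and $\bar y=\varepsilon-y$, in which $\Sigma$ consists of the translations and $\Gamma$ is trivial. Its switching structure is denoted by $\mcC(G,\varepsilon)$.
}\end{defin}

\noindent
To see that this system is ternary, put $h(a,b,c)=\ell(a,b)+\ell(b,c)-\ell(a,c)$. This value is invariant under switching. Given an element $o$, we can switch so that $\ell(o,x)=0$ for all $x$, and then $\ell(x,x')=h(o,x,x')$. So $h$ determines the equivalence class of $\ell$. The same normalization shows that the age of $\mcC(G,\varepsilon)$ consists of all functions $h$ from triples of distinct elements to $G$ such that
\begin{gather}
h(b,a,c)=h(a,c,b)=\varepsilon-h(a,b,c), \label{alternating}\\
h(b,c,d)-h(a,c,d)+h(a,b,d)-h(a,b,c)=0. \label{cocycle identity}
\end{gather}

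\begin{theor}\label{2-transitive}
Let $\mcM$ be ternary, homogeneous, simple and 2-transitive. The following are equivalent.
\begin{itemize}
\item[(a)] All constraints of $\mcM$ are weakly isolated.
\item[(b)] If $a \in M$, then no nontrivial equivalence relation on $M \setminus \{a\}$ is $\{a\}$-definable.
\item[(c)] $\mcM$ is interdefinable with a Henson expansion of some $\mcC(G,\varepsilon)$.
\item[(d)] If $B \subseteq M$ is finite and $p$ is a nonalgebraic complete 1-type over $B$, then no nontrivial equivalence relation on the realizations of $p$ is $B$-definable.
\end{itemize}
\end{theor}

\begin{pf}
By Fact~\ref{general theory}, $\mcM \in \mbT$. By 2-transitivity, all permitted triangles have the same boundary, and (d) implies~(b).

(a) implies (b). Suppose that $E_a$ is a counterexample to~(b). Whether $E_a(b,c)$ holds depends only on $\mcM[a,b,c]$. Choose permitted triangles on a set $\{a,b,c,d\}$ which say that $E_a(b,c)$, $E_a(c,d)$ and $\neg E_a(b,d)$, and put any permitted triangle on $(b,c,d)$. This is a constraint, and no replacement on $(b,c,d)$ makes it permitted.

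(b) implies (c). Consider the switching system of the core given by Proposition~\ref{tight is switching}. By 2-transitivity it has one sort. Write $\sigma y$ and $y^\sigma=\overline{\sigma\bar y}$ for the effect on a label of switching at the first and at the second element. These two actions of $\Sigma$ commute.

The statement that $\ell(a,b)$ and $\ell(a,c)$ lie in the same orbit of the second action is invariant under equivalence of labellings. So it defines an equivalence relation over $a$, all of whose classes are infinite. By~(b) there is only one orbit. Hence both actions are transitive. As they are faithful and commute, both are regular.

Fix $y_0 \in Y$. Call a labelling {\em normal at $o$} if $\ell(o,x)=y_0$ for all $x \neq o$. Every labelling can be switched to one that is normal at $o$. Suppose that switchings $\sigma_x$, followed by $\gamma \in \Gamma$, take one such labelling to another. By regularity, all $\sigma_x$ with $x \neq o$ are equal to the unique $\sigma$ with $\gamma(\sigma_o y_0^\sigma)=y_0$. The labels of the pairs not containing $o$ are then all changed by the permutation $y \mapsto \gamma(\sigma y^\sigma)$. Let $K$ be the set of permutations obtained in this way as $\sigma_o$ and $\gamma$ vary. Thus two labellings that are normal at $o$ are equivalent exactly when one member of $K$ carries all the remaining labels of the first to those of the second.

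We claim that $K$ contains only the identity. Suppose that a member of $K$ sends $y$ to $y' \neq y$. Define $\ell$ on $\{o,x,x',u,u'\}$ so that it is normal at $o$, all labels from $\{x,x'\}$ to $\{u,u'\}$ are $y_0$, and $\ell(x,x')=\ell(u,u')=y$. Let $\ell'$ be the same, except that $\ell'(u,u')=y'$. On a triple containing $u$ and $u'$, both labellings are normal at the third element, so they are equivalent there. On all other triples they agree. As the system is ternary, $\ell$ and $\ell'$ are equivalent. So one member of $K$ both fixes $y$ and sends it to $y'$, which is absurd.

For each $\sigma$ there is $\sigma_o$ with $\sigma_o y_0^\sigma=y_0$. Taking $\gamma=1$, the claim gives $y^\sigma=\sigma^{-1}y$ for all $y$. As the two actions commute, $\Sigma$ is abelian. Write it additively as $G$, and identify $Y$ with $G$ so that $y_0=0$. Then $\overline{\sigma+\bar y}=y-\sigma$, which gives $\bar y=\varepsilon-y$ with $\varepsilon=\bar 0$. Since $K$ is trivial, equivalent labellings have the same normal form, and so they are related by switchings alone. Hence the core is interdefinable with $\mcC(G,\varepsilon)$, and (c) follows from Theorem~\ref{main}.

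(c) implies (a) and (d). Let $\mcX$ be a structure on $B \cup \{a,b,c\}$ which becomes permitted when any one of $a,b,c$ is deleted. We show that some replacement on $(a,b,c)$ makes it permitted. If $B=\es$, this follows from 2-transitivity. Otherwise take $o \in B$. The three permitted substructures have unique labellings that are normal at $o$, and these fit together to a labelling of $X$. It determines a value $h(a,b,c)$. A harmless triangle with this value is the required replacement.

This proves~(a). If $E$ were a counterexample to~(d), we could choose types over $B$ for the three pairs saying $E(a,b)$, $E(b,c)$ and $\neg E(a,c)$. By what we just showed they could be realized together, which is impossible.
\end{pf}

\section{Examples}\label{Examples}

\noindent
The examples in \cite[Sections~7.1 and~7.3]{Kop} are Henson expansions of a pure set. The parity hypergraph of \cite[Section~7.2]{Kop}, in which every four vertices span an even number of edges, is $\mcC(\mathbb{Z}/2\mathbb{Z},0)$. The reduct of the generic tournament in \cite[Section~7.4]{Kop} is the switching structure with two labels in which $\Sigma$ is trivial and $\Gamma$ reverses all arcs. We now give some complete lists and some further examples.

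\subsection{Hypergraphs}

A {\em coloured 3-hypergraph} is a set together with a colouring of its 3-element subsets by finitely many colours. If it is homogeneous, then it is 2-transitive.

\begin{cor}\label{coloured}
The ages of the simple homogeneous coloured 3-hypergraphs with colours from $T$ are exactly the following classes. Take a surjection $h$ from $T$ to $(\mathbb{Z}/2\mathbb{Z})^m$, where $m \geq 0$. Take a set $\mbF$ of finite coloured 3-hypergraphs with at least three vertices, such that each fibre of $h$ contains a colour not used in $\mbF$. The class consists of the finite coloured 3-hypergraphs which omit $\mbF$ and in which $h$ sums to zero on the four triples of every 4-element set.
\end{cor}

\begin{pf}
These classes are the ages of Henson expansions of $\mcC((\mathbb{Z}/2\mathbb{Z})^m,0)$, so their limits are simple.

Conversely, let $\mcM$ be a simple homogeneous coloured 3-hypergraph. Condition~(b) of Theorem~\ref{2-transitive} holds by the following argument from \cite[Proposition~6.5]{Kop}. A nontrivial $E_a$ has infinite classes, because algebraic closure is degenerate. It has finitely many, because the SU-rank is~1. Take an $E_a$-class not containing $b$. It has distinct elements $c,c'$ with $E_b(c,c')$. Triangles are invariant under permutations, so $E_c(c',a)$ and $E_c(c',b)$. Then $E_c(a,b)$, and so $E_a(b,c)$, which is a contradiction.

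Hence the core is some $\mcC(G,\varepsilon)$, and $h(a,b,c)$ is a function of the colour of $\{a,b,c\}$. By~(\ref{alternating}), $g=\varepsilon-g$ for all $g \in G$. So $\varepsilon=0$ and $2G=0$. Now (\ref{cocycle identity}) and Proposition~\ref{no free triangle} give the description of the age.
\end{pf}

\begin{cor}\label{hypergraphs}
An infinite homogeneous 3-hypergraph is simple if and only if it, or its complement, is one of the following:
\begin{itemize}
\item[(i)] the 3-hypergraph without edges;
\item[(ii)] the generic 3-hypergraph without a clique on $n$ vertices, for some $n \geq 4$;
\item[(iii)] the random 3-hypergraph;
\item[(iv)] the parity hypergraph.
\end{itemize}
\end{cor}

\begin{pf}
Apply Corollary~\ref{coloured} with two colours. If $m=1$, then neither colour is used in $\mbF$, and we get~(iv). If $m=0$, then all members of $\mbF$ are cliques in the same colour, and only the smallest one matters.
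\end{pf}

\subsection{Hypertournaments}

A {\em 3-hypertournament} assigns one of the two cyclic orientations to each 3-element set. Sullivan \cite{Sul} has shown that there are $2^\omega$ homogeneous ones. The two in the next result are among the examples described in \cite{CHKN}.

\begin{cor}
There are exactly two simple homogeneous 3-hypertournaments. They are the generic one and the one that is interdefinable with $\mcC(\mathbb{Z}/2\mathbb{Z},1)$.
\end{cor}

\begin{pf}
There are two triangles, and a transposition exchanges them. So every symmetric relation on $M \setminus \{a\}$ that is definable over $a$ is constant on pairs of distinct elements, and Theorem~\ref{2-transitive} applies. All 3-element substructures are isomorphic, so every triangle is free. By Proposition~\ref{no free triangle}, the core imposes the only restrictions. If $G$ is trivial we get the generic 3-hypertournament. Otherwise $h$ distinguishes the two triangles. Then $G=\mathbb{Z}/2\mathbb{Z}$, and $\varepsilon=1$ by~(\ref{alternating}). The two possible bijections between triangles and $G$ give the same condition~(\ref{cocycle identity}).
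\end{pf}

\subsection{Structures with definable equivalence relations}\label{finite fibres}

Let $\mcH$ be a finite binary homogeneous structure with at least two elements and a transitive automorphism group. Take one sort and $Y=H \times H$, with the involution which exchanges the coordinates. Let $\Sigma=\mathrm{Aut}(\mcH)$ act on the first coordinate, and let $\Gamma$ be trivial.

A labelling of $X$ is a family of maps $f_a : X \setminus \{a\} \to H$. Two labellings are equivalent if, for each $a$, their maps at $a$ differ by an automorphism of $\mcH$. As $\mcH$ is binary and homogeneous, this can be checked on triples. So the system is ternary. Its switching structure is 2-transitive, and $f_a(b)=f_a(c)$ defines a nontrivial equivalence relation over $a$.

These examples also show why the switching systems in Theorem~\ref{main} are not listed explicitly. Such a list would contain a classification of the transitive finite binary homogeneous structures.

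\subsection{Koponen's questions}

Problem~4 of \cite{Kop} concerns 2-transitive members of $\mbT$. Parts (a) and (b) ask whether such a structure can have a constraint that is not weakly isolated, and whether it can have a nontrivial definable equivalence relation on a nonalgebraic type. Both answers are yes, by Section~\ref{finite fibres} and Theorem~\ref{2-transitive}. Part~(c) asks whether the second phenomenon implies the first. It does, by the same theorem.

Part~(d) asks whether such a structure must be interpretable in a binary random structure if its age does not have free amalgamation. As stated, the answer is no. The generic 3-hypertournament does not have free amalgamation and has at least $2^{\binom n3}$ types of $n$-tuples, while a structure interpretable in a binary random structure has only $2^{O(n^2)}$. Theorem~\ref{main} is the form of the proposed dichotomy that does hold: the two kinds of examples must be allowed to combine, and harmless triangles take the place of triples without relations.

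\section{Problems}

\noindent
We end with some questions that the classification suggests.

\begin{enumerate}
\item Is every ternary homogeneous simple structure, of any SU-rank, obtained by finitely many steps of switching and Henson expansion along its definable equivalence relations? Proposition~\ref{higher rank} covers only independent families.

\item Is every switching structure finitely constrained? Is it decidable whether a given switching system is ternary?

\item Does Corollary~\ref{ramsey} hold for all ternary homogeneous simple structures?

\item Let $k \geq 4$. Is there an analogue of Theorem~\ref{main} for $k$-ary homogeneous structures with SU-rank~1 and $k$-complete amalgamation in the sense of \cite{Pal}?
\end{enumerate}

\end{document}
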